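\documentclass[onecolumn]{IEEEtran}

\usepackage{amsmath,amssymb,cite}

\newcommand{\mb}[1]{{\boldsymbol #1}}
\newcommand{\ba}{\mb{a}}
\newcommand{\bc}{\mb{c}}
\newcommand{\e}{\mb{e}}
\newcommand{\h}{\mb{h}}
\newcommand{\bu}{\mb{u}}
\newcommand{\bv}{\mb{v}}
\newcommand{\w}{\mb{w}}
\newcommand{\x}{\mb{x}}
\newcommand{\y}{\mb{y}}
\newcommand{\z}{\mb{z}}
\newcommand{\A}{\mb{A}}
\newcommand{\bC}{\mb{C}}
\newcommand{\D}{\mb{D}}
\newcommand{\bE}{\mb{E}}
\newcommand{\bG}{\mb{G}}
\newcommand{\bH}{\mb{H}}
\newcommand{\I}{\mb{I}}
\newcommand{\bL}{\mb{L}}
\newcommand{\M}{\mb{M}}
\newcommand{\R}{\mb{R}}
\newcommand{\zero}{\mb{0}}
\newcommand{\alf}{\mb{\alpha}}
\newcommand{\bmu}{\mb{\mu}}
\newcommand{\bnu}{\mb{\nu}}
\newcommand{\bdel}{\mb{\delta}}
\newcommand{\bPi}{\mb{\Pi}}
\newcommand{\bPsi}{\mb{\Psi}}
\newcommand{\Sig}{\mb{\Sigma}}
\newcommand{\hb}{\bar{\h}}
\newcommand{\hx}{\widehat{\x}}
\newcommand{\hg}{\widehat{g}}
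\newcommand{\CC}{{\mathcal C}}
\newcommand{\FF}{{\mathcal F}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\KK}{{\mathcal K}}
\newcommand{\MM}{{\mathcal M}}
\newcommand{\TT}{{\mathcal T}}
\newcommand{\VV}{{\mathcal V}}
\newcommand{\XX}{{\mathcal X}}
\newcommand{\ZZ}{{\mathcal Z}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ra}[1]{{\mathcal R}(#1)}
\newcommand{\Nul}[1]{{\mathcal N}(#1)}

\newtheorem{theorem}{Theorem}

\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\spark}{spark}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{The Barankin Bound for Sparse Estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines the least variance with which a sparsely representable deterministic parameter can be estimated from linear measurements in Gaussian noise. This quantity, the Barankin bound, had been evaluated for orthonormal measurement matrices. For any matrix, bias function and noise variance $\sigma^2$, we give a necessary and sufficient condition for an estimator to exist, and an exact expression for the bound. In the unbiased case, its excess over the Cram\'er--Rao bound (CRB) is the limit of closed-form expressions which converge geometrically, uniformly in the parameter and in $\sigma$. The excess decays as $e^{-d^2/\sigma^2}$, with an explicit prefactor, where $d$ is the distance to the nearest competing support. We also find all exponential rates at which a single estimator can approach the oracle at every parameter of maximal support, and show that each is attained by an exactly unbiased estimator. For underdetermined matrices, where unbiasedness is impossible, we find the order of the smallest bias permitted by a given variance.
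\end{abstract}

\section{Introduction}

Let $\y=\bH\alf_0+\w$ be a measurement, in white Gaussian noise of variance $\sigma^2$, of a deterministic vector $\alf_0$ having at most $s$ nonzero entries. One may wish to estimate $\alf_0$, or a signal $\x_0=\D\alf_0$ synthesized from it. A natural pointwise limit on accuracy is the least variance at $\alf_0$ among estimators whose bias is prescribed on the whole parameter set. This is the Barankin bound \cite{barankin49}. By definition, no lower bound for such estimators can exceed it.

Ben-Haim and Eldar \cite{benhaim09} computed the constrained Cram\'er--Rao bound (CRB) for this problem. When $\alf_0$ has maximal support, that is, exactly $s$ nonzero entries, their unbiased bound is the mean-squared error (MSE) of the oracle estimator, which is told the support. At all other points it jumps to the unconstrained CRB\@. They noted that the bound must be loose when some nonzero entries are small. They left open the derivation of a sharper bound passing smoothly between the two regimes, and expected it to involve the distances to feasible points with other supports.

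For $\bH=\I$ this question has been answered. Upper and lower bounds were given in \cite{jung11}, and Jung \emph{et al.}\ \cite{jung14} then found the Barankin bound in closed form. For general $\bH$, the bound is characterized in \cite{schmutzhard10,jung14} as a norm in a reproducing kernel Hilbert space. That norm is not evaluated there, but is bounded from below by imposing the bias constraint on one support at a time. The CRB itself has recently been extended to arbitrary constraint sets \cite{do26}, but it remains a local bound. We know of no earlier evaluation of the Barankin bound at points of maximal support for general $\bH$, even asymptotically.

We give such an evaluation for every finite union of subspaces, and hence for both of the sparse problems treated in \cite{benhaim09}. Theorem~\ref{th:exact} identifies the bias functions which can be realized with finite variance, and gives the minimum variance as a series. For unbiased estimation, Theorem~\ref{th:unbiased} expresses the gap between the Barankin bound and the CRB through closed-form terms, and determines its exact behavior at high signal-to-noise ratio (SNR). When $\bH$ has full column rank, Theorem~\ref{th:full} gives a single closed form which is within a factor $\kappa^s$ of the gap, where $\kappa$ is the condition number of $\bH^T\bH$. The case $\kappa=1$ recovers the formula of \cite{jung14}. When $\bH$ is underdetermined, Theorem~\ref{th:under} quantifies the nonexistence of unbiased estimators proved in \cite{benhaim09}.

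The estimator attaining the Barankin bound depends on the point at which it is optimal, and no unbiased estimator is optimal everywhere, even for $\bH=\I$ \cite{jung11}. It is therefore natural to ask how close \emph{one} estimator can come to the CRB at all points of maximal support. Theorem~\ref{th:single} answers this on the exponential scale. The attainable exponents are described by a ball-packing condition, and exact unbiasedness does not reduce them.

Several of our tools come from elsewhere. The description of the optimal estimator as a projection is due to Barankin \cite{barankin49} and Parzen \cite{parzen59}, and a series expansion of the kind we use underlies the treatment of $\bH=\I$ in \cite{jung14}. For general subspaces we rely on a theorem of Hartz \cite{hartz12} from operator theory. Related closedness questions arise in the analysis of variance with dependent inputs \cite{idrissi23}. Our construction of unbiased estimators uses the formula behind Kergin interpolation \cite{kergin80,micchelli80}. The approximation arguments for Theorem~\ref{th:under} are in the spirit of \cite{lepski99,cai11}; other bias--variance tradeoffs for sparse models appear in \cite{derumigny23}.

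Section~\ref{se:setting} describes the setting. The general theory is developed in Section~\ref{se:general} and applied to sparse problems in Section~\ref{se:sparse}. Section~\ref{se:example} works out an example, and Section~\ref{se:discuss} discusses the results and their limits.

Vectors and matrices are set in boldface. The Euclidean or Hilbert space norm is $\|\cdot\|$, and $\|\alf\|_0$ counts nonzero entries. We write $\Ra{\M}$, $\Nul{\M}$ and $\M^\dagger$ for the range, null space and pseudoinverse of $\M$, and $\preceq$ for the semidefinite order. The columns of $\bH$ are $\h_j$, those indexed by a set $T$ form $\bH_T$, and $\e_j$ is the $j$th coordinate vector. The letters $c$ and $C$ denote positive constants which may change from line to line.

\section{Sparse Estimation Problems}
\label{se:setting}

\subsection{The Setting}

We observe
\begin{equation} \label{eq:model}
\y=\bH\alf_0+\w, \qquad \alf_0\in\TT=\{\alf\in\RR^p:\|\alf\|_0\le s\},
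\end{equation}
where $\bH$ is a known $m\times p$ matrix, $1\le s<p$, and $\w\sim N(\zero,\sigma^2\I)$ with $\sigma$ known. In signal recovery, $\bH=\A\D$ for a measurement matrix $\A$ and a dictionary $\D$, and the target is $\x_0=\D\alf_0$.

The law of $\y$ depends only on its mean $\bmu_0=\bH\alf_0$, which lies in a union of subspaces
\begin{equation} \label{eq:union}
\XX=\VV_1\cup\dots\cup\VV_N\subseteq\RR^m .
\end{equation}
In Section~\ref{se:general} the $\VV_i$ are arbitrary. We take $N\ge2$ and discard any subspace contained in another. Expectation under $\y\sim N(\bmu,\sigma^2\I)$ is written $\EE_\bmu$. Let $\bPi_i$ be the orthogonal projector onto $\VV_i$, and put
\[
\bmu_i=\bPi_i\bmu_0,\qquad d_i=\|\bmu_0-\bmu_i\|,\qquad i=1,\dots,N.
\]
The \emph{feasible subspace} $\FF(\bmu)$ at $\bmu\in\XX$ is the sum of the $\VV_i$ which contain $\bmu$, and $\bPi_\bmu$ is the projector onto it. We call $\bmu$ \emph{regular} if it lies in exactly one $\VV_i$.

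In the model \eqref{eq:model} the subspaces are $\VV_T=\Ra{\bH_T}$ with $|T|=s$. Whenever we discuss this model we assume, as in \cite{benhaim09}, that $\spark(\bH)>2s$, meaning that every set of at most $2s$ columns is linearly independent. Then $\alf\in\TT$ is determined by $\bmu=\bH\alf$, and $\bmu$ is regular exactly when $\|\alf\|_0=s$. At the other points, $\FF(\bmu)=\Ra{\bH}$.

\subsection{Performance Bounds}

Prescribing the bias of an estimator amounts to prescribing its mean $g(\bmu)$ for all $\bmu\in\XX$. The Barankin bound is the least variance at $\bmu_0$ subject to this constraint.

Unbiased estimation corresponds to a linear mean function $\bL\bmu$. We take $\bL=\bH^\dagger$ to estimate $\alf_0$ when $\bH$ has full column rank, and $\bL=\A^\dagger$ to estimate $\x_0$ when $\A$ has full column rank. In this notation, the unbiased bounds of \cite[Theorems~2 and~3]{benhaim09} both state that the covariance at $\bmu_0$ is at least
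\begin{equation} \label{eq:crb}
\bC=\sigma^2\bL\bPi_{\bmu_0}\bL^T .
\end{equation}
At a regular point, $\bC$ is the covariance of the oracle estimator $\bL\bPi_{\bmu_0}\y$.

\section{The Barankin Bound for a Union of Subspaces}
\label{se:general}

Dividing $\y$ and $\bmu$ by $\sigma$ leaves $\XX$ unchanged. We therefore carry out derivations with $\sigma=1$, and restore $\sigma$ in definitions and in the theorem which concludes each derivation.

\subsection{Estimators as Sequences of Tensors}
\label{ss:tensors}

Let $\HH=\bigoplus_{n\ge0}(\RR^m)^{\otimes n}$ be the Hilbert space of square-summable sequences $f=(f_n)$ of tensors. We call $f$ symmetric if every $f_n$ is symmetric. For $\bmu\in\RR^m$ and a matrix $\M$ of norm at most one, define
\[
k_\bmu=\bigl(\bmu^{\otimes n}/\sqrt{n!}\bigr)_{n\ge0},\qquad \Gamma(\M)=\bigoplus_{n\ge0}\M^{\otimes n}.
\]
Then $\langle k_\bmu,k_\bnu\rangle=e^{\bmu^T\bnu}$, $\Gamma(\M)k_\bmu=k_{\M\bmu}$, and $\Gamma(\M\M')=\Gamma(\M)\Gamma(\M')$.

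The Hermite expansion \cite{janson97} is a linear bijection between functions $u$ with $\EE_\zero u^2<\infty$ and symmetric $f\in\HH$, under which $\EE_\zero u^2=\|f\|^2$ and $\EE_\bmu u=\langle f,k_\bmu\rangle$. Put $\hg(\y)=e^{-\bmu_0^T\y}u(\y+\bmu_0)$. A change of variables gives
\begin{equation} \label{eq:iso}
\EE_{\bmu_0}\hg^2=\|f\|^2,\qquad
\langle f,k_\bmu\rangle=e^{\bmu^T\bmu_0-\|\bmu_0\|^2/2}\,\EE_\bmu\hg .
\end{equation}
Thus the estimators having finite variance at $\bmu_0$ correspond bijectively to the symmetric elements of $\HH$. We say that $f$ \emph{represents} $\hg$ at $\bmu_0$.

Let $P_i=\Gamma(\bPi_i)$ and $Q=\sum_iP_i$, and let $P$ be the projector onto the closure of the sum of the ranges of the $P_i$. These operators act on each degree $n$ separately and preserve symmetry. A symmetric tensor is determined by its homogeneous polynomial. By \eqref{eq:iso}, two estimators therefore have the same mean on $\VV_i$ if and only if they have the same $P_if$, and the same mean on $\XX$ if and only if they have the same $Pf$. Among the estimators with a given mean on $\XX$, the one of least variance is consequently represented by $Pf$.

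The projectors $P_i$ are explicit, but in general they do not commute, and $P$ is not a finite combination of them. To control $P$ we use the following theorem of Hartz \cite[Section~5]{hartz12}: \emph{for any subspaces $V_1,\dots,V_N$ of ${\mathbb C}^m$, the algebraic sum of the spaces $\bigoplus_nV_i^{\otimes n}$ is closed in $\bigoplus_n({\mathbb C}^m)^{\otimes n}$.} Complexifying and taking real parts gives the same statement in $\HH$. The map $(f^1,\dots,f^N)\mapsto\sum_iP_if^i$ thus has closed range, so its adjoint is bounded below on that range. In other words, there is a $\gamma>0$ such that
\begin{equation} \label{eq:gap}
\gamma P\preceq Q\preceq NP .
\end{equation}
Neither $\bmu_0$ nor $\sigma$ enters the definitions of $P$ and $Q$, so \emph{$\gamma$ depends only on the subspaces}. For the sparse model with $\bH$ of full column rank, Section~\ref{ss:vector} proves \eqref{eq:gap} directly, with an explicit $\gamma$.

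\subsection{The Bound for an Arbitrary Bias}

Let $g:\XX\to\RR$ be a prescribed mean function, and consider two conditions.
\begin{itemize}
\item[(A)] For each $i$, some estimator has mean $g$ on $\VV_i$ and finite variance at $\bmu_i$.
\item[(B)] For each $n$, the Taylor terms of degree $n$ at the origin of the functions $g|_{\VV_i}$ are restrictions of one homogeneous polynomial on $\RR^m$.
\end{itemize}
Condition (A) says that each of the $N$ oracles can realize $g$ on its own subspace. By \eqref{eq:iso} it makes each $g|_{\VV_i}$ analytic, so that (B) is meaningful. Let $\omega_i$ be the minimum of $\EE_{\bmu_i}(\hg-g(\bmu_0))^2$ over the estimators in (A), and define
\begin{equation} \label{eq:F}
F(\bmu)=\bigl(g(\sigma\bmu)-g(\bmu_0)\bigr)
\exp\Bigl(\frac{\bmu^T\bmu_0}{\sigma}-\frac{\|\bmu_0\|^2}{2\sigma^2}\Bigr),
\qquad
f^i_n=\frac{\nabla^n(F\circ\bPi_i)(\zero)}{\sqrt{n!}},
\end{equation}
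where $\nabla^n$ is the tensor of $n$th derivatives.

For $\bmu\in\VV_i$ we have $\bmu^T\bmu_i=\bmu^T\bmu_0$, and also $\|\bmu_0\|^2=\|\bmu_i\|^2+d_i^2$. Hence, if $f'$ represents $\hg-g(\bmu_0)$ at $\bmu_i$, then $\hg$ has mean $g$ on $\VV_i$ if and only if $\langle P_if',k_\bmu\rangle=e^{d_i^2/2}F(\bmu)$ on $\VV_i$. It follows that (A) holds if and only if, for each $i$, the function $F|_{\VV_i}$ has the form $\langle f^i,k_\bmu\rangle$ with $f^i$ symmetric and in the range of $P_i$. In that case $f^i=(f^i_n)_n$ and
\begin{equation} \label{eq:fi}
\|f^i\|^2=e^{-d_i^2}\omega_i .
\end{equation}

Suppose that $\hg$ has mean $g$ on $\XX$, and that $f$ represents $\hg-g(\bmu_0)$ at $\bmu_0$. Then (A) holds with $f^i=P_if$, and (B) holds because $\EE_\bmu\hg$ is analytic on $\RR^m$.

Conversely, assume (A) and (B). Property (B) survives subtraction of a constant and multiplication by a power series, so it holds for $F$. For each $n$ there is thus a symmetric tensor $f_n$ with $\bPi_i^{\otimes n}f_n=f^i_n$ for all $i$. These equations are unaffected if we replace $f_n$ by $Pf_n$. After doing so, \eqref{eq:gap} gives
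\[
\gamma\|f_n\|^2\le\sum_i\|f^i_n\|^2\le N\|f_n\|^2 .
\]
Summing over $n$ and using \eqref{eq:fi} shows that $f=(f_n)$ belongs to $\HH$. Since $P_if=f^i$ and $Pf=f$, it represents the optimal estimator, less the constant $g(\bmu_0)$. Finally, $f_n$ is the solution of $Qf_n=\sum_if^i_n$ in the range of $Q$. We have proved the following.

\begin{theorem} \label{th:exact}
Let $\XX$ be any union \eqref{eq:union}, let $\bmu_0\in\XX$, and let $\sigma>0$. An estimator with mean $g$ on $\XX$ and finite variance at $\bmu_0$ exists if and only if (A) and (B) hold. The least variance of such an estimator is attained, and equals
\begin{equation} \label{eq:exact}
\Sigma=\sum_{n\ge0}\Bigl\|\Bigl(\sum_i\bPi_i^{\otimes n}\Bigr)^{\dagger}\sum_if^i_n\Bigr\|^2
\end{equation}
with $f^i_n$ given by \eqref{eq:F}. Moreover,
\begin{equation} \label{eq:two-sided}
\frac1N\sum_ie^{-d_i^2/\sigma^2}\omega_i\;\le\;\Sigma\;\le\;\frac1\gamma\sum_ie^{-d_i^2/\sigma^2}\omega_i ,
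\end{equation}
where $\gamma>0$ does not depend on $g$, $\bmu_0$ or $\sigma$.
\end{theorem}

The optimal estimator depends linearly on $g$. For a vector-valued mean, applying it to each component therefore minimizes the variance of every linear combination. This yields a least covariance matrix, which we denote by $\Sig$.

Each term $e^{-d_i^2/\sigma^2}\omega_i$ is by itself a lower bound on $\Sigma$. Up to the centering of $g$, the bound of \cite{schmutzhard10} is obtained from one such term by applying the CRB to $\omega_i$. The upper bound in \eqref{eq:two-sided} shows that these terms determine the Barankin bound up to a factor depending only on the subspaces.

\subsection{The Unbiased Case}
\label{ss:unbiased}

Now let the mean function be $\bL\bmu$, and put $\R=\bL(\I-\bPi_{\bmu_0})$. At a regular $\bmu_0$, the vector $-\R\bmu$ is the bias which the oracle for $\bmu_0$ incurs when the true mean is $\bmu$. We will work with the elements
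\[
D(\bnu,\bv)=e^{-\|\bnu\|^2/2}\,\frac{d}{dt}k_{\bnu+t\bv}\Big|_{t=0},
\]
which are linear in $\bv$. Differentiating the identities for $k_\bmu$ gives
\begin{align}
\langle D(\bnu,\bv),\Gamma(\M)D(\bnu',\bv')\rangle
&=e^{\bnu^T\M\bnu'-(\|\bnu\|^2+\|\bnu'\|^2)/2}\,\bv^T(\M+\M\bnu'\bnu^T\M)\bv', \label{eq:DD}\\
P_iD(\bnu,\bv)&=e^{-\dist(\bnu,\VV_i)^2/2}D(\bPi_i\bnu,\bPi_i\bv). \label{eq:PD}
\end{align}
By \eqref{eq:PD} and linearity, $P$ fixes $D(\bnu,\bv)$ whenever $\bnu\in\XX$ and $\bv\in\FF(\bnu)$.

Fix a vector $\bc$ and write $\bL^T\bc=\ba+\bu$, where $\ba=\bPi_{\bmu_0}\bL^T\bc$ and $\bu=\R^T\bc$. The estimator $\ba^T(\y-\bmu_0)$ is represented by $D(\bmu_0,\ba)$ minus a multiple of $k_{\bmu_0}$, and this element is fixed by $P$. Since $\bu^T\bmu_0=0$, the estimator $\bu^T(\y-\bmu_0)$ is represented by $f=D(\bmu_0,\bu)$. The two estimators are uncorrelated, so $\bc^T\Sig\bc=\|\ba\|^2+\|Pf\|^2$. Thus
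\begin{equation} \label{eq:E}
\Sig=\bC+\bE,\qquad\text{where}\quad \bc^T\bE\bc=\langle f,Pf\rangle .
\end{equation}

To evaluate the gap $\bE$ we use the classical method of averaged projections. By \eqref{eq:gap}, for every $k\ge1$,
\[
\bigl(1-(1-\gamma/N)^k\bigr)P\preceq I-(I-Q/N)^k\preceq P .
\]
Expand the middle operator into products of the $P_i$ and apply \eqref{eq:DD}. Its quadratic form at $f$ is then $\bc^T\bE_k\bc$, where
\begin{align}
\bE_k&=\sum_{l=1}^k\frac{(-1)^{l-1}}{N^l}\binom kl\sum_{i_1,\dots,i_l=1}^N\bPsi(\bPi_{i_1}\cdots\bPi_{i_l}), \label{eq:Ek}\\
\bPsi(\M)&=e^{-\bmu_0^T(\I-\M)\bmu_0/\sigma^2}\,\R\,(\sigma^2\M+\M\bmu_0\bmu_0^T\M)\,\R^T . \notag
\end{align}

We turn to high SNR\@. Suppose that some $\VV_i$ does not contain $\bmu_0$, and define
\begin{equation} \label{eq:d}
d=d(\bmu_0)=\min\{d_i:d_i>0\},\qquad \ZZ=\{\bmu_i:d_i=d\}.
\end{equation}
The set $\ZZ$ consists of the nearest competitors of $\bmu_0$, each counted once. As an approximation to $Pf$, take
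\[
\tilde f=e^{-d^2/2}\sum_{\bnu\in\ZZ}D(\bnu,\bPi_\bnu\bu),
\]
which is fixed by $P$. Let $\bnu\in\ZZ\cap\VV_i$, so that $\bPi_i\bPi_\bnu\bu=\bPi_i\bu$. If $\bmu_0\notin\VV_i$, then $d_i=d$ and $\bnu=\bmu_i$, and \eqref{eq:PD} shows that the term of $\bnu$ in $P_i\tilde f$ equals $P_if$. If $\bmu_0\in\VV_i$, then $\bPi_i\bu=\zero$, so that both this term and $P_if$ vanish. Hence, for every $i$, the element $e^{d^2/2}P_i(f-\tilde f)$ is a signed sum of terms of only two kinds:
\[
P_iD(\bnu,\bPi_\bnu\bu)\ \text{ with }\bnu\notin\VV_i,
\qquad\text{and}\qquad
e^{d^2/2}P_if\ \text{ with }d_i>d .
\]
Recall that all points and distances here have been divided by $\sigma$. By \eqref{eq:DD} and \eqref{eq:PD}, each of these terms has norm $O(e^{-c/\sigma^2})$ as $\sigma\to0$. Since \eqref{eq:gap} gives $\gamma\|Pf-\tilde f\|^2\le\sum_i\|P_i(f-\tilde f)\|^2$, the same estimate holds for $e^{d^2/2}\|Pf-\tilde f\|$. Lastly, by \eqref{eq:DD} with $\M=\I$, the cross terms of $e^{d^2}\|\tilde f\|^2$ are $O(e^{-c/\sigma^2})$, and its diagonal terms are $(\bu^T\bnu)^2+\|\bPi_\bnu\bu\|^2$. These calculations yield the next theorem.

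\begin{theorem} \label{th:unbiased}
The least covariance at $\bmu_0$ of an estimator of $\bL\bmu$ which is unbiased on $\XX$ is $\Sig=\bC+\bE$, where $\bC$ is the CRB \eqref{eq:crb} and $\bE$ is the limit of the matrices \eqref{eq:Ek}. For all $\bmu_0\in\XX$, $\sigma>0$ and $k\ge1$,
\begin{equation} \label{eq:Ek-bound}
\bE_k\preceq\bE\preceq\frac{\bE_k}{1-(1-\gamma/N)^k}.
\end{equation}
If $\bmu_0$ is fixed and does not lie in every $\VV_i$, then there is a $c>0$ such that, as $\sigma\to0$,
\begin{equation} \label{eq:high-snr}
\bE=e^{-d^2/\sigma^2}\Bigl[\,\sum_{\bnu\in\ZZ}\R\,(\bnu\bnu^T+\sigma^2\bPi_\bnu)\,\R^T+O(e^{-c/\sigma^2})\Bigr].
\end{equation}
\end{theorem}

Each nearest competitor $\bnu$ contributes two terms to \eqref{eq:high-snr}: the squared bias of the oracle at $\bnu$, and the CRB at $\bnu$ for estimating that bias. Suppose that $\bmu_0$ is regular and that $\bL$ is injective on the span of $\XX$. Then $\R\bPi_i\ne\zero$ whenever $\bmu_0\notin\VV_i$. Thus $\bE_1\neq\zero$, so the CRB is not attained at any $\sigma$. The sum in \eqref{eq:high-snr} also has trace at least $c\sigma^2$, and so dominates the error term.

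Although $\bC$ jumps where subspaces meet, $\Sig$ does not. Indeed, the element representing $\bc^T\bL(\y-\bmu_0)$ depends smoothly on $\bmu_0\in\RR^m$, while $P$ is fixed.

\subsection{Approaching the CRB with a Single Estimator}
\label{ss:single}

Let $\bL$ be injective on the span of $\XX$, and let $r$ be a positive function on the regular points. Consider a family of estimators $\hx_\sigma$, one for each noise level. We say that it \emph{attains} $r$ if
\begin{equation} \label{eq:attain}
\limsup_{\sigma\to0}\ \sigma^2\log\EE_\bmu\|\hx_\sigma-\bL\bPi_\bmu\y\|^2\le-\tfrac12r(\bmu)^2
\qquad\text{for every regular }\bmu .
\end{equation}
If $\hx_\sigma$ is unbiased on $\XX$ and has finite variance at $\bmu\in\VV_i$, then $\hx_\sigma-\bL\bPi_i\y$ has mean zero on $\VV_i$. Differentiating along $\VV_i$ shows that it is uncorrelated with $\bPi_i\y$. For such estimators, the expectation in \eqref{eq:attain} is therefore exactly the MSE minus the trace of the CRB\@. We will show that attainability is governed by the condition
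\begin{equation} \label{eq:packing}
r(\bmu)+r(\bmu')\le\|\bmu-\bmu'\|\qquad\text{for all regular }\bmu\in\VV_i,\ \bmu'\in\VV_j\text{ with }i\ne j .
\end{equation}

\emph{Necessity.} Suppose that $r$ is attained and that \eqref{eq:packing} fails for $\bmu,\bmu'$. The open balls of radii $r(\bmu)$ and $r(\bmu')$ about these points then contain a common closed ball $O$ of positive radius. On $O$, the density of $\y$ under $\bmu$ is at least $(2\pi\sigma^2)^{-m/2}e^{-(r(\bmu)^2-c)/2\sigma^2}$. So \eqref{eq:attain} forces $\hx_\sigma\to\bL\bPi_i\y$ in $L^2(O)$ with respect to Lebesgue measure. In the same way $\hx_\sigma\to\bL\bPi_j\y$. Hence $\bL(\bPi_i-\bPi_j)=\zero$, contradicting injectivity.

\emph{Construction.} Assume \eqref{eq:packing}. The rescaled function $r(\sigma\bmu)/\sigma$ also satisfies it, so we may take $\sigma=1$, provided that our constants do not depend on $r$. The idea is to use the $i$th oracle on a region around $\VV_i$, and to cancel the resulting bias by corrections built from points on the boundary of that region.

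Let $\CC_i$ be the union of the open balls of radius $r(\bmu)$ about the regular points $\bmu\in\VV_i$. By \eqref{eq:packing} the $\CC_i$ are disjoint. Since regular points are dense in $\VV_j$, the set $\CC_i$ also misses $\VV_j$ for $j\ne i$. Let $\KK$ be the complement of $\bigcup_i\CC_i$. It is closed, and $\dist(\bmu,\KK)\ge r(\bmu)$ for all regular $\bmu$.

For $\z\in\RR^m$, put $i(\z)=i$ if $\z\in\CC_i$, and $i(\z)=1$ if $\z\in\KK$. For each $j\ne i(\z)$, the segment from $\z$ to $\bPi_j\z$ meets $\KK$, because it either starts in $\KK$ or leaves $\CC_{i(\z)}$. Write its first point in $\KK$ as $\z+\bv$. List the $N-1$ vectors obtained in this way as $\bv_1,\dots,\bv_{N-1}$; they are measurable functions of $\z$. Each has the form $-t(\I-\bPi_j)\z$ with $0\le t\le1$. It is therefore orthogonal to the corresponding $\VV_j$, and satisfies
\begin{equation} \label{eq:ball}
\bv^T\z\le-\|\bv\|^2 .
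\end{equation}
The inequality \eqref{eq:ball} describes a ball, so it holds for all convex combinations of the $\bv_l$. It implies $\|\bv\|\le\|\z\|$ and $\|\z+\bv\|\le\|\z\|$.

Let $\Delta_k=\{\mb t\in[0,1]^k:\sum_lt_l=1\}$ carry the uniform measure of total mass $1/(k-1)!$, and write $\bv(\mb t)=\sum_{l\le k}t_l\bv_l$. Define
\[
G_\z(\bmu)=\sum_{k=1}^{N-1}\ \prod_{l<k}(-\bv_l^T\bmu)\int_{\Delta_k}e^{\bv(\mb t)^T\bmu}\,d\mb t .
\]
By the Hermite--Genocchi formula, the integrals are the divided differences of the exponential function at the nodes $\bv_l^T\bmu$. Thus $G_\z(\bmu)$ is Newton's interpolating polynomial of the exponential at these nodes, evaluated at $0$. If $\bmu\in\VV_j$ with $j\ne i(\z)$, then one node is $0$, so $G_\z(\bmu)=1$. Consequently,
\begin{equation} \label{eq:vanish}
\bigl(1-G_\z(\bmu)\bigr)(\I-\bPi_{i(\z)})\bmu=\zero\qquad\text{for all }\bmu\in\XX .
\end{equation}

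To turn this identity into an estimator, we use the operators
\[
(\bdel u)(\y)=\y u(\y)-\nabla u(\y),\qquad (W_\bv u)(\y)=e^{\bv^T\y-\|\bv\|^2/2}u(\y-\bv),
\]
which commute with each other. For smooth compactly supported $u$, integration by parts gives $\EE_\bmu\bdel u=\bmu\,\EE_\bmu u$. A change of variables gives $\EE_\bmu W_\bv u=e^{\bv^T\bmu}\EE_\bmu u$. Fix a smooth probability density $\phi$ supported in the unit ball, and put $\phi_\z(\y)=\phi(\y-\z)$. The function
\[
\psi_\z=\sum_{k=1}^{N-1}\int_{\Delta_k}W_{\bv(\mb t)}\prod_{l<k}(-\bv_l^T\bdel)\,\phi_\z\,d\mb t
\]
has mean $G_\z(\bmu)\EE_\bmu\phi_\z$. Our estimator of $\bmu$ is
\begin{equation} \label{eq:estimator}
\widehat\bmu(\y)=\y-\int_{\RR^m}(\I-\bPi_{i(\z)})\,\bdel(\phi_\z-\psi_\z)(\y)\,d\z .
\end{equation}

\emph{Unbiasedness.} Let $\chi_\z$ be the indicator of the closed unit ball about $\z$. Since $\|\bv_l\|\le\|\z\|$,
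\begin{equation} \label{eq:psi}
\|\bdel\psi_\z(\y)\|\le C(1+\|\z\|)^{2N}\sum_k\int_{\Delta_k}(W_{\bv(\mb t)}\chi_\z)(\y)\,d\mb t .
\end{equation}
Let $\bv=\bv(\mb t)$. Where $(W_\bv\chi_\z)(\y)$ is nonzero we have $\|\y-\z-\bv\|\le1$, and hence $\|\y\|\le\|\z\|+1$ and $\|\bv\|\ge\|\y-\z\|-1$. At such points \eqref{eq:ball} gives
\[
(W_\bv\chi_\z)(\y)\le e^{\|\bv\|-\|\bv\|^2/2}\le2\exp\bigl(-\tfrac12\max\{\|\y-\z\|-2,0\}^2\bigr).
\]
It follows that
\begin{equation} \label{eq:pointwise}
\int\|\bdel\psi_\z(\y)\|\,d\z\le C(1+\|\y\|)^{2N}.
\end{equation}
Thus \eqref{eq:estimator} converges absolutely and has polynomial growth, so $\widehat\bmu$ has finite variance everywhere. By Fubini's theorem and \eqref{eq:vanish}, it is unbiased on $\XX$.

\emph{Distance from the oracle.} Let $\bmu\in\VV_i$ be regular, write $r=r(\bmu)$, and fix $\eps\in(0,1)$. Since $\int\bdel\phi_\z\,d\z=\y$, we have $\widehat\bmu-\bPi_i\y=\mb\xi_1+\mb\xi_2$, where
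\[
\mb\xi_1=\int(\bPi_{i(\z)}-\bPi_i)\,\bdel\phi_\z\,d\z,\qquad
\mb\xi_2=\int(\I-\bPi_{i(\z)})\,\bdel\psi_\z\,d\z .
\]
The first term is at most $C(1+\|\y\|)$ in norm, and vanishes when $\|\y-\bmu\|<r-1$. A Gaussian tail bound gives $\EE_\bmu\|\mb\xi_1\|^2\le C(1+\|\bmu\|)^2e^{-(1-\eps)r^2/2}$.

For the second term, \eqref{eq:ball} and the fact that $\z+\bv_l\in\KK$ give
\[
\|\z-\bmu\|^2-2\bv_l^T\bmu\ \ge\ \|\z+\bv_l-\bmu\|^2+\|\bv_l\|^2\ \ge\ \max\{r^2,\tfrac12\|\z-\bmu\|^2\}.
\]
The left side is affine in $\bv_l$, so the resulting lower bound holds for every $\bv=\bv(\mb t)$. Since $\EE_\bmu\chi_\z\le Ce^{\|\z-\bmu\|-\|\z-\bmu\|^2/2}$, we obtain
\[
\EE_\bmu W_\bv\chi_\z\le C\exp\Bigl(-\frac{1-\eps}2r^2-\frac\eps4\|\z-\bmu\|^2+\|\z-\bmu\|\Bigr).
\]
Now bound one factor of $\|\mb\xi_2\|^2$ by \eqref{eq:pointwise} and the other by \eqref{eq:psi}, and use $\|\y\|\le\|\z\|+1$ on the support of $\psi_\z$. This yields
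\[
\EE_\bmu\|\mb\xi_2\|^2\le Ce^{-(1-\eps)r^2/2}\int(1+\|\z\|)^{4N}e^{\|\z-\bmu\|-\eps\|\z-\bmu\|^2/4}\,d\z
\le C(1+\|\bmu\|)^{4N}e^{-(1-\eps)r^2/2}.
\]
All constants depend only on $m$, $N$ and $\eps$. Taking $\hx_\sigma=\bL\widehat\bmu$ completes the proof of the following result.

\begin{theorem} \label{th:single}
Let $\bL$ be injective on the span of $\XX$, and let $r$ be a positive function on the regular points. The following are equivalent:
\begin{itemize}
\item[(i)] $r$ satisfies \eqref{eq:packing};
\item[(ii)] $r$ is attained by some family of estimators;
\item[(iii)] $r$ is attained by a family of estimators which are unbiased, with finite variance, at every point of $\XX$.
\end{itemize}
In this case, for each $\eps\in(0,1)$, the estimator \eqref{eq:estimator}, rescaled to noise level $\sigma$, satisfies
\[
\EE_\bmu\|\widehat\bmu-\bPi_\bmu\y\|^2\le C(m,N,\eps)\,\sigma^2\bigl(1+\|\bmu\|/\sigma\bigr)^{4N}e^{-(1-\eps)r(\bmu)^2/2\sigma^2}
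\]
for all regular $\bmu$ and all $\sigma>0$.
\end{theorem}

With $d(\bmu)$ as in \eqref{eq:d}, the choice $r=d/2$ always satisfies \eqref{eq:packing}. One exactly unbiased estimator therefore reaches the CRB at all regular points, up to an exponentially small term. The maximum likelihood (ML) estimator coincides with the oracle when $\|\w\|<d/2$, so its exponents are positive. By the theorem, some unbiased estimator matches them at all regular points. On the other hand, \eqref{eq:packing} implies $r\le d$. An estimator which approaches the oracle exponentially fast at all regular points can thus have at most half of the exponent $d^2/\sigma^2$ in \eqref{eq:high-snr}.

\section{Bounds on Sparse Estimation}
\label{se:sparse}

We now return to the model \eqref{eq:model}, treating first the coefficient vector and then the signal.

\subsection{Estimating a Sparse Vector}
\label{ss:vector}

It is shown in \cite[Theorem~2]{benhaim09} that a finite-variance estimator with bias gradient $\mb B$ must satisfy $\Nul{\bH}\subseteq\Nul{\I+\mb B}$ wherever $\|\alf\|_0<s$. At $\alf=\zero$ this is the case $n=1$ of (B). It is not sufficient, even together with (A). For example, let $s=1$, let $\bH$ consist of four pairwise independent vectors in $\RR^2$, and prescribe the mean $\alpha_1^2\e_1$. Its gradient vanishes at the origin, and every oracle can realize it. Yet (B) fails, since a quadratic form on $\RR^2$ which vanishes on three lines is zero.

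When $\bH$ has full column rank, (B) is automatic. The Taylor series on the coordinate subspaces agree on intersections, so each monomial in at most $s$ of the variables $\alpha_j$ has a well-defined coefficient, and one substitutes $\alf=\bH^\dagger\bmu$. In this case, \emph{a bias function can be realized if and only if every oracle can realize it}.

Full column rank also allows an explicit approximation of $P$. Let $\lambda$ and $\Lambda$ be the extreme eigenvalues of $\bH^T\bH$, and let $\kappa=\Lambda/\lambda\ge1$. For an index set $U$ with $|U|\le s$, let $\bPi_U$ project onto $\VV_U=\Ra{\bH_U}$, and put $\hb_j=(\I-\bPi_U)\h_j$ for $j\notin U$. The Gram matrix of the $\hb_j$ is the inverse of a principal submatrix of $(\bH^T\bH)^{-1}$, so its eigenvalues lie in $[\lambda,\Lambda]$. We write $U+j$ for $U\cup\{j\}$, and regard sums over $j\notin U$ as empty when $|U|=s$.

Let $P_n(U)$ be the projector onto $\MM_n(U)=\sum_T\VV_T^{\otimes n}$, where $T$ ranges over the $s$-element sets containing $U$. Splitting the first tensor factor gives the orthogonal decomposition
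\[
\MM_n(U)=\bigl(\VV_U\otimes\MM_{n-1}(U)\bigr)\oplus\sum_{j\notin U}\hb_j\otimes\MM_{n-1}(U+j).
\]
The second summand is the range of the map $Z:(u_j)\mapsto\sum_j\hb_j\otimes u_j$ on $\bigoplus_j\MM_{n-1}(U+j)$, and $\lambda I\preceq Z^TZ\preceq\Lambda I$. Its projector $Z(Z^TZ)^{-1}Z^T$ therefore lies between $ZZ^T/\Lambda$ and $ZZ^T/\lambda$, where $ZZ^T=\sum_j\hb_j\hb_j^T\otimes P_{n-1}(U+j)$. Accordingly, for $\theta>0$ define $K^\theta_0(U)=1$ and
\begin{equation} \label{eq:K}
K^\theta_n(U)=\bPi_U\otimes K^\theta_{n-1}(U)+\theta\sum_{j\notin U}\hb_j\hb_j^T\otimes K^\theta_{n-1}(U+j).
\end{equation}
Induction on $n$ gives $K^{1/\Lambda}_n(U)\preceq P_n(U)\preceq K^{1/\lambda}_n(U)$. Furthermore, $K^\theta_n(U)$ is a polynomial in $\theta$ of degree at most $s-|U|$ with positive semidefinite coefficients. Hence $K^\theta=\bigoplus_nK^\theta_n(\emptyset)$ satisfies
\begin{equation} \label{eq:K-sandwich}
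K^{1/\Lambda}\preceq P\preceq K^{1/\lambda}\preceq\kappa^sK^{1/\Lambda}.
\end{equation}

For $T\supseteq U$ we also have $\bPi_T\succeq\bPi_U+\Lambda^{-1}\sum_{j\in T\setminus U}\hb_j\hb_j^T$. Applying this to the first tensor factor, a second induction gives $\sum_{T\supseteq U}\bPi_T^{\otimes n}\succeq K^{1/\Lambda}_n(U)$. Thus $Q\succeq K^{1/\Lambda}\succeq\kappa^{-s}P$, which proves \eqref{eq:gap} without recourse to \cite{hartz12}.

It remains to evaluate $K^\theta$. Let $\bG_\theta(\bmu,\bmu')$ be the triangular matrix, indexed by the sets $U$ with $|U|\le s$, whose only nonzero entries are
\[
(\bG_\theta)_{U,U}=\bmu^T\bPi_U\bmu',\qquad
(\bG_\theta)_{U,U+j}=\theta\,\bmu^T(\I-\bPi_U)\h_j\h_j^T(\I-\bPi_U)\bmu' .
\]
By \eqref{eq:K}, the number $\langle\bmu^{\otimes n},K^\theta_n(U)\bmu'^{\otimes n}\rangle$ is the sum of row $U$ of $\bG_\theta^n$. Therefore
\[
\Phi_\theta(\bmu,\bmu')\triangleq\langle k_\bmu,K^\theta k_{\bmu'}\rangle=\sum_{|U|\le s}\bigl(e^{\bG_\theta(\bmu,\bmu')}\bigr)_{\emptyset,U}.
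\]
Evaluating \eqref{eq:K-sandwich} at the element $f=D(\bmu_0,\bu)$ of \eqref{eq:E} gives the following theorem.

\begin{theorem} \label{th:full}
In the model \eqref{eq:model}, let $\bH$ have full column rank. Then Theorems \ref{th:exact} and~\ref{th:unbiased} hold with $\gamma=\kappa^{-s}$, and condition (B) may be omitted. For unbiased estimation of $\alf_0$, let $\R=\bH^\dagger(\I-\bPi_{\bmu_0})$ and
\[
\bE^\theta=\sigma^2e^{-\|\bmu_0\|^2/\sigma^2}\,\R\,
\frac{\partial^2\Phi_\theta}{\partial\bmu\,\partial\bmu'^T}\Big|_{\bmu=\bmu'=\bmu_0/\sigma}\R^T .
\]
Then, for all $\alf_0\in\TT$ and $\sigma>0$, the gap between the Barankin bound and the CRB satisfies
\begin{equation} \label{eq:closed}
\bE^{1/\Lambda}\preceq\bE\preceq\bE^{1/\lambda}\preceq\kappa^s\bE^{1/\Lambda}.
\end{equation}
\end{theorem}

The factor in \eqref{eq:closed} does not involve the number of supports. For $\bH=\I$ we have $\kappa=1$ and $\Phi_1=\sum_{|U|\le s}\prod_{j\in U}(e^{\mu_j\mu'_j}-1)$. If the support $S$ of $\alf_0$ is maximal, this gives
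\[
\Tr\Sig=s\sigma^2+(p-s)\sigma^2\Bigl[1-\prod_{j\in S}\bigl(1-e^{-\alpha_{0,j}^2/\sigma^2}\bigr)\Bigr],
\]
which is the unbiased result of \cite{jung14}.

The orthonormal case is not typical at high SNR\@. There, each nearest competitor is obtained by deleting a smallest entry of $\alf_0$. It lies in $\VV_S$, so $\R\bnu=\zero$ in \eqref{eq:high-snr}, and the gap has order $\sigma^2e^{-d^2/\sigma^2}$. For general $\bH$, a competitor $\bnu=\bPi_T\bmu_0$ lies in $\VV_S$ only if it equals $\bPi_{S\cap T}\bmu_0$. This requires the nonzero vector $(\I-\bPi_{S\cap T})\bmu_0$ to be orthogonal to the columns indexed by $T\setminus S$. For a given $\alf_0$ and almost every $\bH$ this fails, and the gap has the larger order $e^{-d^2/\sigma^2}$.

\subsection{The Underdetermined Case}

If $\Nul{\bH}\ne\{\zero\}$, the mean function $\alf$ violates (B) at $n=1$, in agreement with \cite{benhaim09}. Theorem~\ref{th:exact} still gives the exact bound for every realizable bias, and we now ask how small such a bias can be. As before, $\sigma=1$ in the derivation.

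Suppose that $\widehat\alf$ has total variance at most $V\ge2$ at the origin, and bias of norm at most $\eps$ on $\TT$. Choose $\z\in\Nul{\bH}$ with $\sum_j|z_j|=1$, and an index $q$ with $z_q\ne0$. Let $f$ represent $\widehat\alpha_q$ at the origin, so that $\sum_{l\ge1}\|f_l\|^2\le V$. The bias of $\widehat\alpha_q$ at $t\e_j$ is
\[
b_j(t)=\langle f,k_{t\h_j}\rangle-t\,\e_q^T\e_j .
\]
Since $\bH\z=\zero$, we have $\sum_jz_jb_j'(0)=-z_q$. Hence $|b_j'(0)|\ge|z_q|$ for some $j$.

Put $\eta=\max_j\|\h_j\|$ and $n=\lceil\log_2V\rceil$. For $|t|\le\sqrt n/(4\eta)$ and $l>n$, we have $(\eta t)^{2l}/l!\le(e/16)^l\le4^{-l}$. By the Cauchy--Schwarz inequality, $b_j$ differs on this interval from its Taylor polynomial of degree $n$ by at most $\sqrt V2^{-n}\le V^{-1/2}$. Bernstein's inequality bounds the derivative at $0$ of a polynomial of degree $n$ by $n/a$ times its maximum modulus on $[-a,a]$. Therefore
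\[
|z_q|\le4\eta\sqrt n\,\bigl(\eps+V^{-1/2}\bigr),
\]
so that $\eps\ge c/\sqrt{\log V}$ for large $V$.

For the converse, the spark assumption makes the map $\bH\alf\mapsto\alf$ Lipschitz on $\XX$. Extend it, coordinate by coordinate, to a Lipschitz map $\mb g$ on $\RR^m$. Let $\psi$ be a real Schwartz function with integral one whose Fourier transform $\widehat\psi$ is supported in the unit ball. For $\Omega\ge1$, let $\zeta$ have Fourier transform $\widehat\psi(\mb\xi/\Omega)e^{\|\mb\xi\|^2/2}$. This transform is supported in the ball of radius $\Omega$, and its derivatives up to order $2m$ are bounded by a polynomial in $\Omega$ times $e^{\Omega^2/2}$. Hence $(1+\|\y\|^2)^m|\zeta(\y)|\le Ce^{\Omega^2}$.

The estimator $\widehat\alf=\mb g*\zeta$ thus has Lipschitz constant at most $Ce^{\Omega^2}$, and total variance at most $Ce^{2\Omega^2}$ at every parameter. Its mean is the convolution of $\mb g$ with $\Omega^m\psi(\Omega\,\cdot)$, which differs from $\mb g$ by at most $C/\Omega$. Choosing $\Omega=\frac12\sqrt{\log V}$ proves the second half of the following theorem.

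\begin{theorem} \label{th:under}
Suppose that $\spark(\bH)>2s$ and $\Nul{\bH}\ne\{\zero\}$. There are positive constants $c$, $C$ and $V_0$, depending only on $\bH$ and $s$, such that the following hold for $V\ge V_0$. Every estimator of $\alf$ with $\Tr\Cov(\widehat\alf)\le V\sigma^2$ at the origin has worst-case bias over $\TT$ at least $c\sigma/\sqrt{\log V}$ in norm. Some estimator with $\Tr\Cov(\widehat\alf)\le V\sigma^2$ throughout $\TT$ has worst-case bias at most $C\sigma/\sqrt{\log V}$.
\end{theorem}

\subsection{Denoising and Deblurring}

Finally, let $\bH=\A\D$, where $\A$ has full column rank and the dictionary $\D$ may be overcomplete. The signal is $\x_0=\A^\dagger\bmu_0$, and $\A^\dagger$ is injective on $\Ra{\bH}$. Theorems \ref{th:unbiased} and~\ref{th:single} therefore apply, even when the coefficients have no unbiased estimator.

At points of non-maximal support, $\R\bPi_i=\zero$ for all $i$, so $\bE=\zero$ and the bound of \cite[Theorem~3]{benhaim09} is attained. At points of maximal support $S$ it is never attained. For instance, in denoising ($\A=\I$), the least MSE of an unbiased estimator is, by \eqref{eq:high-snr},
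\[
s\sigma^2+e^{-d^2/\sigma^2}\Bigl[\,\sum_{\bnu\in\ZZ}\Bigl(\dist(\bnu,\VV_S)^2+\sigma^2\Tr\bigl((\I-\bPi_S)\bPi_\bnu\bigr)\Bigr)+O(e^{-c/\sigma^2})\Bigr].
\]

\section{An Example}
\label{se:example}

Let $p=2$ and $s=1$, and let $\bH$ have unit columns with inner product $\rho$, where $0<|\rho|<1$. Take $\alf_0=(a,0)^T$ with $a\ne0$, and write $\tau=a^2/\sigma^2$. For the mean function $\alpha_2$, definition \eqref{eq:F} gives $f^1_n=0$ for all $n$, $f^2_0=0$, and
\[
\|f^2_n\|^2=\sigma^2e^{-\tau}\,\frac{n(\rho^2\tau)^{n-1}}{(n-1)!},\qquad n\ge1 .
\]
The unit tensors $\h_1^{\otimes n}$ and $\h_2^{\otimes n}$ have inner product $\rho^n$, so the $n$th term of \eqref{eq:exact} is $\|f^2_n\|^2/(1-\rho^{2n})$. Also $\R\bH\alf=\alpha_2(-\rho,1)^T$, so $\Tr\bE$ is $1+\rho^2$ times the sum of these terms. Expanding $1/(1-\rho^{2n})$ and summing over $n$, we find the least unbiased MSE to be
\begin{equation} \label{eq:example}
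\Tr\Sig=\sigma^2+\sigma^2(1+\rho^2)\sum_{k\ge1}\rho^{2k-2}\,(1+\rho^{2k}\tau)\,e^{-(1-\rho^{2k})\tau}.
\end{equation}

The CRB is the first term, $\sigma^2$. The bound of \cite{schmutzhard10}, with the best support chosen for each coordinate, adds the term $k=1$ without the factor $1+\rho^2$. For $\rho^2=\frac12$ and $\tau=1$, these two bounds and the exact value are, respectively, $\sigma^2$, about $1.91\sigma^2$, and about $3.13\sigma^2$. As $\tau\to0$, the bound of \cite{schmutzhard10} tends to $2\sigma^2$, whereas \eqref{eq:example} tends to the unconstrained value $2\sigma^2/(1-\rho^2)$.

As $\tau\to\infty$, each term of \eqref{eq:example} dominates the sum of all later ones, and their exponential rates are distinct. The bound is therefore not a finite sum of polynomials times real exponentials in $\tau$. In this sense, the limit in Theorem~\ref{th:unbiased} cannot be avoided once the columns are correlated.

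For a single estimator, a function of the form $r(\bmu)=\beta\|\bmu\|$ satisfies \eqref{eq:packing} if and only if $\beta^2\le(1-|\rho|)/2$. The best exponent of this form is thus $(1-|\rho|)\tau/4$, compared with $(1-\rho^2)\tau$ for the Barankin bound.

\section{Discussion}
\label{se:discuss}

The results give a precise meaning to the oracle benchmark whenever unbiased estimation is possible. At a parameter of maximal support, no estimator which is unbiased on the whole sparse set reaches the oracle MSE\@. The best one exceeds it by a term with exponent $d^2/\sigma^2$ (Theorem~\ref{th:unbiased}). This confirms the expectation in \cite{benhaim09} that the distance to other supports governs the correction to the CRB\@. An estimator which must serve all parameters has to share each such distance between the competing supports, as expressed by \eqref{eq:packing}. Unbiasedness imposes no further restriction on the exponents (Theorem~\ref{th:single}).

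The dependence of our constants on the dimensions has not been optimized. We do not know whether the factor $\kappa^s$ in Theorem~\ref{th:full} can be replaced, for some other closed form, by a factor independent of $s$. For rank-deficient $\bH$, the constant $\gamma$ is positive but we give no explicit lower bound for it. Theorem~\ref{th:under} determines the order of the bias and not its leading constant. Finally, like the ML estimator, the estimator \eqref{eq:estimator} involves all $\binom ps$ supports. Whether a computationally efficient unbiased estimator can attain the same exponents remains open.

\begin{thebibliography}{99}

\bibitem{barankin49}
E.~W. Barankin, ``Locally best unbiased estimates,'' \emph{Ann. Math. Statist.}, vol.~20, pp.~477--501, 1949.

\bibitem{benhaim09}
Z.~Ben-Haim and Y.~C. Eldar, ``The Cram\'er--Rao bound for sparse estimation,'' arXiv:0905.4378, 2009.

\bibitem{jung11}
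A.~Jung, Z.~Ben-Haim, F.~Hlawatsch, and Y.~C. Eldar, ``Unbiased estimation of a sparse vector in white Gaussian noise,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, no.~12, 2011; arXiv:1005.5697.

\bibitem{jung14}
A.~Jung, S.~Schmutzhard, F.~Hlawatsch, Z.~Ben-Haim, and Y.~C. Eldar, ``Minimum variance estimation of a sparse vector within the linear Gaussian model: An RKHS approach,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, no.~10, 2014; arXiv:1304.3886.

\bibitem{schmutzhard10}
S.~Schmutzhard, A.~Jung, F.~Hlawatsch, Z.~Ben-Haim, and Y.~C. Eldar, ``A lower bound on the estimator variance for the sparse linear model,'' in \emph{Proc. 44th Asilomar Conf. Signals, Systems and Computers}, 2010; arXiv:1009.3353.

\bibitem{do26}
H.~Do and A.~Lozano, ``Cramer-Rao bound for arbitrarily constrained sets,'' arXiv:2601.19539, 2026.

\bibitem{parzen59}
E.~Parzen, ``Statistical inference on time series by Hilbert space methods, I,'' Tech. Rep., Stanford University, 1959.

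\bibitem{hartz12}
M.~Hartz, ``Topological isomorphisms for some universal operator algebras,'' \emph{J. Funct. Anal.}, vol.~263, 2012; arXiv:1204.1940.

\bibitem{idrissi23}
M.~Il~Idrissi \emph{et al.}, ``Hoeffding decomposition of black-box models with dependent inputs,'' arXiv:2310.06567, 2023.

\bibitem{kergin80}
P.~Kergin, ``A natural interpolation of $C^K$ functions,'' \emph{J. Approx. Theory}, vol.~29, pp.~278--293, 1980.

\bibitem{micchelli80}
C.~A. Micchelli, ``A constructive approach to Kergin interpolation in $\RR^k$: Multivariate B-splines and Lagrange interpolation,'' \emph{Rocky Mountain J. Math.}, vol.~10, pp.~485--497, 1980.

\bibitem{lepski99}
O.~Lepski, A.~Nemirovski, and V.~Spokoiny, ``On estimation of the $L_r$ norm of a regression function,'' \emph{Probab. Theory Related Fields}, vol.~113, pp.~221--253, 1999.

\bibitem{cai11}
T.~T. Cai and M.~G. Low, ``Testing composite hypotheses, Hermite polynomials and optimal estimation of a nonsmooth functional,'' \emph{Ann. Statist.}, vol.~39, pp.~1012--1041, 2011.

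\bibitem{derumigny23}
A.~Derumigny and J.~Schmidt-Hieber, ``On lower bounds for the bias-variance trade-off,'' \emph{Ann. Statist.}, vol.~51, 2023; arXiv:2006.00278.

\bibitem{janson97}
S.~Janson, \emph{Gaussian Hilbert Spaces}. Cambridge University Press, 1997.

\end{thebibliography}

\end{document}
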